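# Characterization of linear optical interferometers with an optimal number of photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one- and two-photon procedure that characterizes a typical $m$-mode interferometer to root-mean-square column error $\varepsilon$ with $O(m^2/\varepsilon^2)$ photons. The procedure uses click detectors and runs in polynomial time. Port losses, port phases, source spectra and mode mismatch are all unknown, and no calibration is performed. The error bound holds at finite sample size for every interferometer with finite condition numbers. We prove a matching lower bound for all adaptive single-pass protocols with at most $m$ photons per pulse. A scattershot version needs $O(m^2/\varepsilon^2)$ pulses and two delay configurations.

## 1. Introduction

BosonSampling [1] and linear optical quantum computing [2] require an accurate description of a multi-port interferometer. As the number $m$ of modes grows, the photons spent on obtaining this description become a significant cost.

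Laing and O'Brien [3] reconstruct an interferometer from single photons and Hong–Ou–Mandel (HOM) interference. Their method tolerates port losses and unstable port phases, and it uses the photons and detectors of the intended experiment. Dhand, Khalid, Lu and Sanders [4] add spectral curve fitting, a calibration of mode mismatch, bootstrap error bars and scattershot data collection. For constant relative error in the matrix entries, they budget $O(m^2)$ photon pairs for each of $2(m-1)^2$ coincidence measurements. This amounts to $O(m^4)$ photons, or $O(m^3)$ if all outputs are recorded together.

Later procedures fit a model to redundant two-photon data [5]. Biriukov et al. [6] use all output pairs for $O(m)$ input pairs and fit the indistinguishability along with the matrix. Their optimization needs a good initial guess, and its performance is assessed numerically and experimentally. Hoch et al. [7] use classical intensity correlations and remove losses by matrix scaling. To our knowledge, none of these procedures has a proven finite-sample error bound, and the optimal photon cost in this setting was unknown.

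Rigorous guarantees do exist when more control is available. PhaseLift characterization [8] requires a phase-stable network that prepares superpositions of the input ports. Query-optimal unitary tomography [9] requires general state preparation and measurement, as well as repeated coherent passes through the device.

Here we determine the optimal photon cost using only the hardware of [3, 4]. Our results are as follows.

1. $O(m^2/\varepsilon^2)$ photons suffice, with no logarithmic factor (Section 3). The constant is explicit in the losses, the mismatch and two condition numbers.
2. No spectral measurement, delay scan, reference beam splitter or initial guess is needed (Section 3).
3. The condition numbers are typically of order one for Haar-random interferometers, and $\Omega(m^2/\varepsilon^2)$ photons are necessary for them (Section 4). The lower bound allows entangled probes and arbitrary measurements.
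4. Scattershot collection attains the same cost in pulses (Section 5). In the time accounting of [4], it reduces the time from $O(m^2)$ to $O(m)$.

The saving comes from treating all HOM dips of one input pair as a single matrix. This matrix has rank at most two, so about $m$ photon pairs determine it, although almost every entry then has no counts.

## 2. Background

This section fixes the model, which follows [4], and the measure of error. It then puts two-photon statistics in low-rank form. Throughout, $m\ge3$, and $C,c$ denote positive absolute constants whose values may change from line to line.

### 2.1. Action of a linear optical interferometer

A photon passes from input $j$ to detector $i$ with amplitude $\sqrt{\kappa_i}\,U_{ij}\sqrt{\nu_j}$, up to port phases that may vary between pulses. The matrix $U$ is unitary and the efficiencies $\kappa_i,\nu_j\in(0,1]$ are unknown. The interferometer and detectors act identically on all internal states of a photon. Write

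$$U_{ij}=\sqrt{B_{ij}}\,a_{ij},\qquad |a_{ij}|=1,\qquad a^{kl}_i=a_{ik}\overline{a_{il}},\qquad P_{ij}=\kappa_i\nu_jB_{ij}.$$

Let $\eta=\min_{ij}\kappa_i\nu_j$, and define the loss imbalance $\chi\ge1$ by $\chi\eta=\max_{ij}\kappa_i\nu_j$. Then

$$\eta B_{ij}\le P_{ij}\le\chi\eta B_{ij}.\tag{1}$$

One- and two-photon statistics are unchanged by port phases and by complex conjugation [3]. We write $V\sim U$ if $V=D_1UD_2$ or $V=D_1\overline UD_2$ for diagonal unitaries $D_1,D_2$. The error of an estimate $W$ is

$$d(U,W)=\frac1{\sqrt m}\min_{V\sim U}\|W-V\|_F .$$

Error $\varepsilon$ corresponds to relative error $\varepsilon$ in entries of typical size $m^{-1/2}$. The accuracy target of [4] therefore corresponds to constant $\varepsilon$.

Inputs 1 and 2 serve as references. Put $\rho_i=B_{i1}+B_{i2}$ and $w_{ij}=\min(B_{i1},B_{i2},B_{ij})$. The two condition numbers are

$$\Lambda=\frac1{m^2}\sum_i\frac1{\rho_i},\qquad
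\Delta=\min_{j\ge3}\ \min_{(k,l)\in\{(1,2),(j,1),(j,2)\}}\Big[\sum_iw_{ij}-\Big|\sum_iw_{ij}\,(a^{kl}_i)^2\Big|\Big].\tag{2}$$

They satisfy $\Lambda\ge1/2$ and $0\le\Delta\le1$. A small $\Lambda$ means that the references illuminate the outputs evenly. A large $\Delta$ means that each column overlaps the references and that the relative phases are far from real. Almost every unitary has $\Lambda<\infty$ and $\Delta>0$.

### 2.2. One- and two-photon inputs

A single photon at input $j$ triggers detector $i$ with probability $P_{ij}$.

Now let independent photons enter inputs $k\ne l$ with relative delay $\tau$. Let $o_{kl}(\tau)\in[0,1]$ be the overlap $\operatorname{tr}(\varrho_k\varrho_l)$ of their internal states, which includes spectral, spatial and polarization mismatch. The numbers $q_i$ of photons registered at the outputs obey the standard relations [4, 10]

$$\mathbb E\,q_i=P_{ik}+P_{il},\qquad
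\mathbb E\,q_i(q_{i'}-\delta_{ii'})=P_{ik}P_{i'l}+P_{il}P_{i'k}+2o_{kl}(\tau)\operatorname{Re}(t_i\overline{t_{i'}}),\tag{3}$$

where $t_i=\sqrt{P_{ik}P_{il}}\,a_i^{kl}$.

We use two delays $\tau_0,\tau_1$ for each input pair and assume only that

$$\gamma_{kl}:=o_{kl}(\tau_0)-o_{kl}(\tau_1)\ge\gamma>0 .$$

The values $\gamma_{kl}$ are unknown and may differ between pairs.

A click detector reports $c_i=\min(q_i,1)$. For each heralded trial, form the symmetric matrix $Z$ with

$$Z_{ii'}=c_ic_{i'}\quad(i\ne i'),\qquad Z_{ii}=-2c_i .$$

**Lemma 1.** *With $v=\sqrt{2\gamma_{kl}}\,t$,*

$$M:=\mathbb E_{\tau_0}Z-\mathbb E_{\tau_1}Z=\operatorname{Re}(vv^\dagger).$$

*Proof.* There are at most two photons. Hence $c_ic_{i'}=q_iq_{i'}$ for $i\ne i'$, and $-2c_i=q_i(q_i-1)-2q_i$. Apply (3). Only the interference term depends on the delay. ∎

The diagonal of $M$ is the HOM dip in single-detector rates, observed in [11, 12]. Using it removes the need for number resolution.

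## 3. Characterization of linear optical interferometer

Subsection 3.1 lists the data and states the error bound. Subsections 3.2–3.4 estimate the amplitudes, the arguments and their signs. Subsection 3.5 assembles the unitary matrix and completes the proof.

### 3.1. Experimental procedure and inputs to algorithms

Fix an integer $n$ and perform the following independent trials.

- For each input $j$, send $n$ single photons. Let $f_{ij}$ be the fraction of trials in which detector $i$ clicks.
- For each of the $2m-3$ input pairs $(1,2)$, $(j,1)$ and $(j,2)$ with $j\ge3$, collect two batches. Each batch has $n$ trials at each delay. The differences of the sample means of $Z$ give two independent unbiased estimates $\tilde M,\tilde M'$ of $M$.

The total number of incident photons, including those that are lost, is $N=(17m-24)n$.

**Theorem 1.** *From these data alone, Algorithms 1–4 compute in polynomial time a unitary $W$ such that, for every $U$ with $\Delta>0$ and $\Lambda<\infty$,*

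$$\mathbb E\,d(U,W)^2\le C\,\frac{\chi^3\Lambda}{\gamma^2\eta^3\Delta^6}\,\frac{m^2}{N}.\tag{4}$$

As usual, we treat matrix scaling and matrix decompositions as exact numerical subroutines. If $n<m/\eta$, then (4) follows from $d\le2$ for large enough $C$. We therefore assume $n\ge m/\eta$.

### 3.2. Single-photon counts to estimate amplitudes (Algorithm 1)

The matrix $B$ is doubly stochastic, so the losses can be removed by matrix scaling, as in [7]. We show that adding one count to every entry makes this step stable for every $U$.

> **Algorithm 1.** Put $\tilde P_{ij}=f_{ij}+1/n$. Return the doubly stochastic matrix $\tilde B$ obtained by multiplying the rows and columns of $\tilde P$ by positive numbers.

Such a matrix exists and is unique for every strictly positive square matrix [13].

**Lemma 2.** $\displaystyle\mathbb E\sum_{ij}\Big(\sqrt{\tilde B_{ij}}-\sqrt{B_{ij}}\Big)^2\le\frac{m^2}{\eta n}$.

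*Proof.* Let $K(p\|p')=p\ln(p/p')-p+p'$, summed over entries for matrices. It satisfies $K(p\|p')\ge(\sqrt p-\sqrt{p'})^2$.

Put $A_{ij}=\tilde P_{ij}/(\kappa_i\nu_j)$. Then $\ln(\tilde B_{ij}/A_{ij})$ is a function of $i$ plus a function of $j$. Since $B$ and $\tilde B$ have the same row and column sums, this logarithm has the same weighted sum under both. We obtain Csiszár's Pythagorean identity [14],

$$K(B\|A)=K(B\|\tilde B)+K(\tilde B\|A),$$

and hence $K(B\|\tilde B)\le K(B\|A)$.

The count $nf_{ij}$ is binomial, so $P_{ij}\,\mathbb E(1/\tilde P_{ij})\le1$. The inequality $\ln x\le x-1$ now gives $\mathbb E K(P_{ij}\|\tilde P_{ij})\le1/n$. Finally, $K(B_{ij}\|A_{ij})=K(P_{ij}\|\tilde P_{ij})/(\kappa_i\nu_j)$. Summing over the entries proves the claim. ∎

### 3.3. Two-photon interference to estimate arguments (Algorithm 2)

The matrix $\tilde M$ is very sparse when $n$ is of order $m$. We measure its error in the norm

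$$\|A\|_\square=\max_{x,y\in\{\pm1\}^m}x^TAy,$$

an approach used for sparse random graphs in [15]. Alon and Naor [16] give a deterministic polynomial-time algorithm that, for any real $A$, finds $x,y\in\{\pm1\}^m$ with $x^TAy\ge\beta\|A\|_\square$. Here $\beta\in(0,1]$ is an absolute constant. Write $\mathrm{Sign}(A)$ for the vector $x$ that it returns.

Let $\operatorname{ph}z=z/|z|$, with $\operatorname{ph}0=1$. We use the elementary bound

$$|\operatorname{ph}z-\operatorname{ph}z'|\le2|z-z'|/|z'|.\tag{5}$$

> **Algorithm 2** (input pair $k,l$).
> 1. Put $x=\mathrm{Sign}(\tilde M)$ and $y=\mathrm{Sign}\big((x^T\tilde Mx)\tilde M-\tilde Mxx^T\tilde M\big)$.
> 2. Let $X$ be the $m\times2$ matrix with columns $x,y$, and put $S=X^T\tilde MX$. If $S$ is not positive definite, return $\tilde a^{kl}_i=1$ for all $i$.
> 3. Put $h=XS^{-1/2}(1,\mathrm i)^T$. Return $\tilde a^{kl}_i=\operatorname{ph}(\tilde M'h)_i$.

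This is a rank-two Nyström-type factorization. The first batch selects a probe vector $h$ with bounded entries, and the second batch is applied to it. Appendix B proves that the selection succeeds, in the following sense.

**Lemma 3.** *Let $M=GG^T$ with $G\in\mathbb R^{m\times2}$, and suppose that $\|Gu\|_1\ge\sigma>0$ for every unit vector $u\in\mathbb R^2$. If $\delta:=\|\tilde M-M\|_\square\le\beta^4\sigma^2/256$, then the least eigenvalue of $S$ is at least $\lambda:=\beta^4\sigma^2/64$.*

The next lemma bounds the error in each argument. For a sufficiently large absolute constant $C_1\ge1$, put

$$\zeta=\frac{C_1\chi}{n\gamma^2\eta^3\Delta^4}.$$

**Lemma 4.** *For each measured pair there are a data-dependent angle $\varphi_{kl}$ and a data-dependent map $s_{kl}$, either the identity or complex conjugation, with the following property. The residuals $r^{kl}_i=|s_{kl}(\tilde a^{kl}_i)-e^{\mathrm i\varphi_{kl}}a^{kl}_i|$ satisfy*

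$$\mathbb E\,(r^{kl}_i)^2\le\zeta\Big(m+\frac1{B_{ik}}+\frac1{B_{il}}\Big)\quad\text{for all }i.$$

*Proof.* Take $G=(\operatorname{Re}v,\operatorname{Im}v)$, so that $M=GG^T$. Write $a_i^{kl}=e^{\mathrm i\theta_i}$, and choose $j\ge3$ with $\{k,l\}\subset\{1,2,j\}$. By (1),

$$|v_i|\ge\sqrt{2\gamma}\,\eta\sqrt{B_{ik}B_{il}}\ge\sqrt\gamma\,\eta\,w_{ij}.\tag{6}$$

For $u=(\cos\phi,\sin\phi)^T$, definition (2) gives

$$\|Gu\|_1=\sum_i|v_i||\cos(\theta_i-\phi)|\ge\sqrt\gamma\,\eta\sum_iw_{ij}\cos^2(\theta_i-\phi)\ge\tfrac12\sqrt\gamma\,\eta\Delta=:\sigma .$$

*First batch.* For fixed sign vectors $x',y'$ we have $|x'^TZy'|\le6$. Moreover, $Z\ne0$ with probability at most $2\chi\eta$. Bernstein's inequality and a union bound over the $4^m$ choices of $x',y'$ give

$$\Pr(\delta>t)\le4^m\exp\big[-cn\min\big(t^2/(\chi\eta),\,t\big)\big].$$

Integrating, and using $n\ge m/\eta$, we obtain

$$\mathbb E\,\delta^2\le C\Big(\frac{\chi\eta m}n+\frac{m^2}{n^2}\Big)\le C\,\frac{\chi\eta m}{n}.\tag{7}$$

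Let $\mathcal G$ be the event $\delta\le\beta^4\sigma^2/256$. By Markov's inequality, it fails with probability at most $C\chi\eta m/(n\sigma^4)$. On failure we choose $\varphi_{kl},s_{kl}$ arbitrarily and use $r_i^{kl}\le2$.

On $\mathcal G$, Lemma 3 gives $|h_i|^2\le2/\lambda$. The matrix $R=G^TXS^{-1/2}$ satisfies

$$\|R^TR-I\|=\|S^{-1/2}X^T(M-\tilde M)XS^{-1/2}\|\le2\delta/\lambda .$$

By polar decomposition, $\|R-O\|\le2\delta/\lambda$ for some orthogonal $2\times2$ matrix $O$. The vector $v^\sharp=GO(1,\mathrm i)^T$ results from applying one rotation or reflection of the complex plane to every $v_i$. Thus $v^\sharp=s_{kl}(e^{\mathrm i\varphi_{kl}}v)$, which defines $s_{kl}$ and $\varphi_{kl}$. Since $Mh=GR(1,\mathrm i)^T$,

$$|(Mh)_i-v^\sharp_i|\le2\delta|v_i|/\lambda .\tag{8}$$

*Second batch.* Condition on a first batch in $\mathcal G$. In each trial, $|(Zh)_i|\le3c_i\max_{i'}|h_{i'}|$ and $\mathbb E c_i\le\chi\eta(B_{ik}+B_{il})$. Hence

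$$\mathbb E\,\big|((\tilde M'-M)h)_i\big|^2\le\frac{36\chi\eta\,(B_{ik}+B_{il})}{n\lambda}.\tag{9}$$

Combining (5)–(9) with the failure probability, we find

$$\mathbb E\,(r_i^{kl})^2\le C\frac{\chi\eta m}{n\sigma^4}+C\frac{\chi\eta}{n\sigma^2\gamma\eta^2}\Big(\frac1{B_{ik}}+\frac1{B_{il}}\Big).$$

Substituting $\sigma$ and using $\Delta\le1$ proves the claim. ∎

The mismatch $\gamma_{kl}$ and the losses multiply each $v_i$ by a positive number, which the map $\operatorname{ph}$ discards. For this reason no calibration is needed.

### 3.4. Consistent choice of signs (Algorithm 3)

Each input pair leaves one conjugation and one overall phase undetermined. We resolve them with the identity

$$a^{j1}_i\,\overline{a^{j2}_i}\,a^{12}_i=1.\tag{10}$$

Signs are also inferred from consistency relations in [3, 4], one matrix entry at a time. Here each decision pools all outputs.

> **Algorithm 3.** Put $b^{11}_i=b^{22}_i=1$, $b^{12}_i=\tilde a_i^{12}$ and $b^{21}_i=\overline{\tilde a_i^{12}}$. For each $j\ge3$:
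> 1. Among the four choices of $s,s'\in\{\text{identity},\text{conjugation}\}$, maximize the modulus of
> $$F_j(s,s')=\sum_i\min(f_{i1},f_{i2},f_{ij})\;s(\tilde a^{j1}_i)\,\overline{s'(\tilde a^{j2}_i)}\;\tilde a^{12}_i .$$
> 2. With the maximizer, return $b^{j1}_i=s(\tilde a_i^{j1})$ and $b^{j2}_i=\operatorname{ph}\big(F_j(s,s')\big)\,s'(\tilde a_i^{j2})$.

For the analysis, we conjugate $U$ if necessary and rephase its first column so that $s_{12}$ is the identity and $\varphi_{12}=0$. This data-dependent replacement changes neither the class of $U$ nor the residuals. Put $r^{11}_i=r_i^{22}=0$ and $r_i^{21}=r_i^{12}$.

**Lemma 5.** *There are data-dependent angles $\varphi_j$ and numbers $\xi_j\ge0$ such that, for all $i,j$ and $k\in\{1,2\}$,*

$$|b^{jk}_i-e^{\mathrm i\varphi_j}a^{jk}_i|\le r^{jk}_i+\xi_j,\qquad \mathbb E\,\xi_j^2\le C\chi^2\zeta m/\Delta^2 .$$

*Proof.* For $j\le2$, take $\varphi_j=\xi_j=0$. For $j\ge3$, take $\varphi_j=\varphi_{j1}$ and define

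$$\omega_i=\min(P_{i1},P_{i2},P_{ij}),\qquad\Omega=\sum_i\omega_i,$$

$$\Xi=\sum_{k\in\{1,2,j\}}\sum_i|f_{ik}-P_{ik}|+\sum_i\omega_i\big(r^{j1}_i+r^{j2}_i+r^{12}_i\big).$$

Replacing the estimated weights and phases in $F_j$ by their exact counterparts changes $F_j$ by at most $\Xi$. For the correct choice $(s,s')=(s_{j1},s_{j2})$, identity (10) gives

$$|F_j-e^{\mathrm i(\varphi_{j1}-\varphi_{j2})}\Omega|\le\Xi.\tag{11}$$

For the three wrong choices, the exact summand is a fixed phase times $\omega_i(\overline{a_i^{j1}})^2$, $\omega_i(a_i^{j2})^2$ or $\omega_i(a_i^{12})^2$. For unimodular $z_i$,

$$\sum_i\omega_i-\Big|\sum_i\omega_iz_i\Big|=\min_\phi\sum_i\omega_i\big(1-\operatorname{Re}(e^{\mathrm i\phi}z_i)\big),$$

and the right side is monotone in the weights. Since $\omega_i\ge\eta w_{ij}$, we have $\Omega\ge\eta\Delta$, and every wrong choice has $|F_j|\le\Omega-\eta\Delta+\Xi$.

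Put $\xi_j=4\Xi/(\eta\Delta)$. If $\xi_j<2$, the correct choice is the maximizer, and the first claim follows from (5) and (11). If $\xi_j\ge2$, the first claim is trivial.

It remains to bound $\mathbb E\,\Xi^2$. The Cauchy–Schwarz inequality gives

$$\mathbb E\Big(\sum_i|f_{ik}-P_{ik}|\Big)^2\le\frac{\chi\eta m}n\le(\chi\eta)^2\zeta m .$$

For each of the three pairs $(k,l)$, we have $\omega_i\le\chi\eta w_{ij}$, $w_{ij}\le\min(B_{ik},B_{il})$ and $\sum_iw_{ij}\le1$. Lemma 4 therefore gives

$$\mathbb E\Big(\sum_i\omega_ir_i^{kl}\Big)^2\le(\chi\eta)^2\sum_iw_{ij}\,\mathbb E(r_i^{kl})^2\le3(\chi\eta)^2\zeta m .$$

Thus $\mathbb E\,\Xi^2\le C(\chi\eta)^2\zeta m$. ∎

### 3.5. Finding the unitary matrix (Algorithm 4)

Each row takes its phases from the brighter of the two references. The final projection onto the unitary group is that of [4].

> **Algorithm 4.** For each $i$, choose $k(i)\in\{1,2\}$ to maximize $f_{ik}$. Put $\tilde U_{ij}=\sqrt{\tilde B_{ij}}\;b_i^{j\,k(i)}$. Return a unitary polar factor $W$ of $\tilde U$.

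*Proof of Theorem 1.* The matrix $V_{ij}=\overline{a_{i\,k(i)}}\,U_{ij}\,e^{\mathrm i\varphi_j}$ is equivalent to $U$. By Lemma 5,

$$|\tilde U_{ij}-V_{ij}|\le\Big|\sqrt{\tilde B_{ij}}-\sqrt{B_{ij}}\Big|+\sqrt{B_{ij}}\,r_i^{j\,k(i)}+\sqrt{B_{ij}}\,\xi_j.\tag{12}$$

Lemmas 2 and 5 control the first and third terms. For the second, put $P_i^*=\max(P_{i1},P_{i2})\ge\eta\rho_i/2$. Call $k\in\{1,2\}$ *bright* for row $i$ if $P_{ik}\ge P_i^*/2$. By (1), a bright $k$ has $B_{ik}\ge\rho_i/(4\chi)$.

If one reference is not bright, then $f_{i1}-f_{i2}$ has mean of modulus at least $P_i^*/2$ and variance at most $3P_i^*/(2n)$. By Chebyshev's inequality, $k(i)$ fails to be bright with probability at most $6/(nP_i^*)\le12/(n\eta\rho_i)$. Summing Lemma 4 over the bright references, and using $r\le2$ otherwise, gives

$$\mathbb E\big(r_i^{j\,k(i)}\big)^2\le2\zeta\Big(m+\frac1{B_{ij}}+\frac{4\chi}{\rho_i}\Big)+\frac{48}{n\eta\rho_i}.$$

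Multiply by $B_{ij}$ and sum over the entries with $B_{ij}>0$. Since $\sum_jB_{ij}=1$ and $\zeta\ge1/(n\eta)$, the sum is at most $C\chi\Lambda\zeta m^2$. Hence (12) yields

$$\mathbb E\|\tilde U-V\|_F^2\le C\Big(\frac{m^2}{\eta n}+\chi\Lambda\zeta m^2+\frac{\chi^2\zeta m^2}{\Delta^2}\Big)\le C\,\frac{\chi^2\Lambda\zeta m^2}{\Delta^2}.$$

A polar factor is a nearest unitary in Frobenius norm, so $\|W-V\|_F\le2\|\tilde U-V\|_F$. Dividing by $m$ and using $N\le17mn$ proves (4).

The computation consists of one matrix scaling, $2(2m-3)$ calls to the Alon–Naor algorithm and standard linear algebra. ∎

## 4. Optimality of the photon cost

This section shows that the condition numbers are typically of order one. It then shows that the scaling $m^2/\varepsilon^2$ cannot be improved.

### 4.1. Condition numbers of typical interferometers

The Fourier interferometer of odd size has $w_{ij}=1/m$ and $\sum_i(a_i^{kl})^2=0$. It therefore attains the best possible values, $\Delta=1$ and $\Lambda=1/2$. Random interferometers are nearly as well conditioned.

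**Proposition 1.** *For Haar-random $U$, we have $\mathbb E\Lambda<1$ and $\Pr(\Delta<1/4)\le Cme^{-cm}$.*

*Proof.* Each row of $B$ is uniform on the probability simplex. Thus $\rho_i$ has the $\mathrm{Beta}(2,m-2)$ law, and $\mathbb E(1/\rho_i)=m-1$.

Also $\Pr(w_{ij}>t)=(1-3t)^{m-1}$ for $0\le t\le1/3$, so $\mathbb E\sum_iw_{ij}=1/3$. Multiplying column $k$ by $\mathrm i$ preserves Haar measure, so $\mathbb E\sum_iw_{ij}(a_i^{kl})^2=0$.

As functions of $(U_{i1},U_{i2},U_{ij})\in\mathbb C^3$, both $w_{ij}$ and $w_{ij}(a_i^{kl})^2$ have local Lipschitz constant at most $(2+2\sqrt2)\sqrt{w_{ij}}$. By Cauchy–Schwarz, their sums over $i$ are 5-Lipschitz in Frobenius norm on the convex set of matrices whose columns have norm at most one.

A real $L$-Lipschitz function of a Haar unitary deviates from its mean by more than $t$ with probability at most $2e^{-cmt^2/L^2}$ [17]. Apply this with $t=1/40$ to the real and imaginary parts of the $O(m)$ sums in (2). Outside the exceptional events, $\Delta\ge1/3-(1+\sqrt2)/40>1/4$. ∎

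Theorem 1, Proposition 1 and Markov's inequality give the following.

**Corollary 1.** *For all sufficiently large $m$ and all $\varepsilon\in(0,1)$, a Haar-random interferometer is characterized to error $\varepsilon$ with probability at least $0.9$ using at most $C\chi^3m^2/(\gamma^2\eta^3\varepsilon^2)$ photons.*

### 4.2. Lower bound

Consider a protocol with finitely many pulses. Each pulse carries at most $m$ photons in an arbitrary state, possibly entangled with an ancilla. It passes once through $U$, and the output and ancilla then undergo an arbitrary measurement with finitely many outcomes. States and measurements may depend on earlier outcomes. Along every history, the mean photon numbers of the pulses sum to at most $N$.

This class includes lossless experiments with perfectly matched photons and stable phases. It also includes Fock-state scattershot experiments that use all multi-photon events.

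**Theorem 2.** *Let $m\ge20$ and $\varepsilon\le1/100$. If such a protocol achieves $d(U,W)\le\varepsilon$ with probability at least $2/3$ for Haar-random $U$, then*

$$N\ge\frac{m^2}{25000\,\varepsilon^2}.$$

The proof combines a trace bound on Fisher information, of the kind used in unitary estimation [18], with the integration by parts behind the van Trees inequality [19].

*Proof.* By averaging, we may assume that the protocol uses no classical randomness. Let $\{H_\alpha\}$ be an orthonormal basis of the Hermitian $m\times m$ matrices. Let $\partial_\alpha$ be the derivative along $Ue^{\mathrm itH_\alpha}$ at $t=0$, and let $\nabla=(\partial_\alpha)$. We use

$$\sum_\alpha H_\alpha^2=mI,\qquad\sum_\alpha H_\alpha\otimes H_\alpha=\mathrm{SWAP}.\tag{13}$$

*Fisher information.* Purify the state of one pulse, and let $\hat H_\alpha$ be the sum of $H_\alpha$ over its photons. By Cauchy–Schwarz, its outcome probabilities obey $\sum(\partial_\alpha p)^2/p\le4\langle\hat H_\alpha^2\rangle$. On the sector with $q\le m$ photons, (13) gives

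$$\sum_\alpha\hat H_\alpha^2\le qm+q(q-1)\le2qm .$$

The scores of successive pulses have zero conditional mean, so their Fisher informations add. The likelihood $L(y|U)$ of the full record $y$ therefore satisfies

$$\sum_{y:\,L>0}\frac{|\nabla L|^2}{L}\le8mN.\tag{14}$$

Where $L=0$, its gradient also vanishes, because $L$ is smooth and nonnegative.

*A function of the equivalence class.* Equation (13) gives $\nabla^2U_{ij}=-mU_{ij}$, $\sum_\alpha|\partial_\alpha U_{ij}|^2=1$ and $\sum_\alpha(\partial_\alpha U_{ij})^2=-U_{ij}^2$. It follows that

$$|\nabla B_{ij}|^2=2B_{ij}(1-B_{ij}),\qquad\nabla^2B_{ij}=2-2mB_{ij}.$$

Put $x_{ij}=mB_{ij}$ and $g_{ij}=e^{-x_{ij}}$. Then

$$|\nabla g_{ij}|^2=2m\,x_{ij}(1-B_{ij})e^{-2x_{ij}},\qquad
|\nabla^2g_{ij}|=2m\,e^{-x_{ij}}\,|x_{ij}(2-B_{ij})-1|\le2m .$$

For a fixed record, define $D(U)=\|g(U)-g(W)\|_F/m$. The map $z\mapsto e^{-m|z|^2}$ is $\sqrt m$-Lipschitz, and $g$ is constant on equivalence classes. Hence $D\le d(U,W)$ and $|\nabla D|\le m^{-1/2}$. Since $\sum_{ij}|g_{ij}(U)-g_{ij}(W)|\le m^2D$, we also have

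$$\nabla^2(D^2/2)\ge2m(Q-D),\qquad Q:=\frac1{m^2}\sum_{ij}x_{ij}(1-B_{ij})e^{-2x_{ij}}\in\Big[0,\frac1{2e}\Big].$$

Each $B_{ij}$ has density $(m-1)(1-b)^{m-2}$ on $[0,1]$. Using $e^{-2mb}\ge(1-b)^{2m}$, we find

$$\mathbb EQ\ge m(m-1)\int_0^1b(1-b)^{3m-1}\,\mathrm db=\frac{m-1}{9m+3}\ge\frac{19}{183}.$$

*Integration by parts.* Let $\Phi$ equal 1 on $[0,\varepsilon]$, vanish on $[2\varepsilon,\infty)$, and be linear in between. The Lipschitz vector field $Y=\Phi(D)\nabla(D^2/2)$ satisfies $|Y|\le2\varepsilon/\sqrt m$ and, almost everywhere,

$$\nabla\!\cdot Y\ge2m\,\Phi(D)\,(Q-2\varepsilon)-2/m .$$

By hypothesis, $\Phi(D)=1$ with probability at least $2/3$. Averaging over $U$ and $y$ gives

$$\mathbb E\,\nabla\!\cdot Y\ge2m\Big(\frac{19}{183}-\frac1{6e}-\frac1{50}\Big)-\frac2m\ge0.039\,m .$$

On the other hand, Haar invariance, Cauchy–Schwarz and (14) give

$$\mathbb E\,\nabla\!\cdot Y=-\sum_y\int Y\cdot\nabla L\,\mathrm dU\le\frac{2\varepsilon}{\sqrt m}\sqrt{8mN}=\varepsilon\sqrt{32N}.$$

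Comparing the last two bounds proves the theorem. ∎

For fixed losses and mismatch, the photon cost of characterizing a Haar-random interferometer is therefore $\Theta(m^2/\varepsilon^2)$.

## 5. Scattershot characterization

This section adapts the scattershot arrangement of [4] to our procedure, so that no source has to be moved between ports. We fix the losses, the mismatch and the condition numbers, so $n=O(m/\varepsilon^2)$ suffices.

Attach an independent heralded single-photon source to each input, and delay lines to inputs 1 and 2. Let sources 1 and 2 fire with a fixed probability $p\in(0,1)$ per pulse. Let every other source fire with probability $1/m$. Two delay configurations are used. In the first, all photons are aligned. In the second, photons 1 and 2 are displaced from each other and from the rest.

Each of the $3m-3$ herald patterns required in Subsection 3.1 occurs with probability at least $\min(p,1-p)^2/(em)$. Hence $O(mn)$ pulses per configuration give every pattern an expected count of at least $4n$. By the Chernoff bound, all patterns occur at least $2n$ times in both configurations, except with probability at most $6me^{-n/2}$. The characterization thus takes $O(m^2/\varepsilon^2)$ pulses, each with fewer than three photons on average.

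The unequal firing probabilities matter. If all sources fire with the same probability $p$, a specified pair fires alone with probability $p^2(1-p)^{m-2}\le4/m^2$. Collecting the order-$m^2$ trials per input pair budgeted in [4] then takes order $m^4$ pulses.

The $O(m^2)$ time quoted in [4] instead treats every input pair as accumulating data in parallel, at a rate independent of $m$. Under that convention, time is proportional to the number of trials per setting. Our procedure then takes $O(m)$ time at constant error.

## 6. Summary of procedure and discussions

The experimenter records click patterns for $m$ single inputs and for $2m-3$ input pairs at two delays. Matrix scaling gives the amplitudes. A rank-two factorization gives the arguments, and a test on triangles of inputs makes them consistent. A polar decomposition then gives the unitary matrix.

The reference-port design comes from [3], the use of all output pairs appears in [6], and loss removal by scaling appears in [7]. The new elements are the estimator built on the rank-two structure, its finite-sample analysis and the matching lower bound.

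The error $d$ directly controls BosonSampling predictions. Choose $V\sim W$ with $\|U-V\|_F=\sqrt m\,d$, and write $U^\dagger V=e^{\mathrm iH}$ with $\|H\|\le\pi$. Then $\|H\|_F\le\frac\pi2\sqrt m\,d$. For ideal single photons in a set $T$ of inputs, the total variation distance between the output distributions of $U$ and $W$ is at most the standard deviation of $\hat H$ in the input state. Its variance is

$$\sum_{j\in T}\sum_{k\ne j}|H_{kj}|^2\,(1+\mathbf 1_{k\in T})\le2\sum_{j\in T}\sum_k|H_{kj}|^2 .$$

Averaged over all sets $T$ of size $q$, the distance is therefore at most $\pi\sqrt{q/2}\,d$. For a typical interferometer, $O(qm^2)$ characterization photons suffice to fix the ideal $q$-photon distributions to any constant average accuracy.

The results have the following limits.

- Optimality is proved in $m$ and $\varepsilon$. We have not optimized the absolute constants or the powers of $\chi,\gamma,\eta,\Delta$, and we report no numerical comparison at small $m$.
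- The model omits dark counts, multi-photon emission and nonuniform internal loss.
- Theorem 1 gives no guarantee when $\Delta=0$ or $\Lambda=\infty$, as happens for real and for very sparse interferometers. Appendix A shows that near real interferometers no photon-pair procedure attains the rate in (4).
- Theorem 2 does not cover multi-pass protocols such as [9], or pulses with more than $m$ photons.

## 7. Conclusion

A typical $m$-mode interferometer can be characterized with $O(m^2/\varepsilon^2)$ photons using single photons, photon pairs and click detectors. No knowledge of the losses, spectra or mode mismatch is required. At constant error, this lowers the photon budget of [4] from $O(m^4)$ to $O(m^2)$. No single-pass protocol with at most $m$ photons per pulse improves on this by more than a factor depending only on the losses and the mismatch.

## Appendix A. Instability near real interferometers

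An instability of sign inference at arguments near $0$ or $\pi$ is discussed in [4]. Here we show that precision near a real interferometer is limited by the data themselves.

Let $O$ be real orthogonal with no zero entries. Suppose that $\chi\eta<1$ and that all overlaps are bounded away from 1. Then every possible click pattern of the trials in Subsection 2.2 has probability bounded away from zero at $O$.

The class of $O$ is a compact submanifold of dimension at most $2m-1$, which is less than $m(m+1)/2$. There is therefore a real symmetric $H$ such that $\mathrm iOH$ is not tangent to it. The curve $U_t=Oe^{\mathrm itH}$ then satisfies $d(O,U_t)\ge c_O|t|$ for small $t$, with $c_O>0$.

Since $\overline{U_t}=U_{-t}$, every outcome probability is a smooth even function of $t$. The relative entropy between the outcome laws at $U_t$ and at $O$ is thus at most $C_Ot^4$ per trial. By the chain rule, it is at most $C_ONt^4$ for any adaptive sequence of $N$ trials.

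For large $N$, take $t=(4C_ON)^{-1/4}$. By Pinsker's inequality, the two laws are within total variation distance $1/2$. Any estimator then has error at least $c_Ot/2$ with probability at least $1/4$ at one of the two matrices. Its worst-case mean-square error near $O$ is at least of order $N^{-1/2}$, so no bound of order $N^{-1}$ holds uniformly there.

## Appendix B. Probe-selection subroutine

This appendix proves Lemma 3. We first show that, for positive semidefinite $A\ne0$,

$$\|\tilde A-A\|_\square\le\tfrac\beta4\|A\|_\square\quad\Longrightarrow\quad x^TAx\ge\tfrac{\beta^2}4\|A\|_\square\ \text{ for }x=\mathrm{Sign}(\tilde A).\tag{B.1}$$

Let $x,x'$ be the two vectors returned by the Alon–Naor algorithm. Then

$$x^TAx'\ge\beta\|A\|_\square-2\|\tilde A-A\|_\square\ge\tfrac\beta2\|A\|_\square .$$

Cauchy–Schwarz gives $(x^TAx')^2\le(x^TAx)\|A\|_\square$, which proves (B.1).

Put $\mu=\|M\|_\square$. Testing $M$ on the sign vector of $Gu$ shows that $\mu\ge\sigma^2$. Thus $\delta\le\beta\mu/4$, and (B.1) applies to $M$. The vector $x$ of Algorithm 2 therefore satisfies $\|z\|^2\ge\beta^2\mu/4$, where $z=G^Tx$.

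Let $u\in\mathbb R^2$ be a unit vector orthogonal to $z$. Then

$$A:=(x^TMx)M-Mxx^TM=\|z\|^2(Gu)(Gu)^T$$

is positive semidefinite, and $\|A\|_\square=\|z\|^2\|Gu\|_1^2\ge\beta^2\mu\sigma^2/4$.

Let $\tilde A$ be the same expression with $\tilde M$ in place of $M$. Evaluated on sign vectors, it is a difference of two products. Each factor lies within $\delta$ of its exact value, which has modulus at most $\mu$. Hence

$$\|\tilde A-A\|_\square\le2(2\mu\delta+\delta^2)\le6\mu\delta\le\tfrac\beta4\|A\|_\square .$$

A second application of (B.1), to $y=\mathrm{Sign}(\tilde A)$, gives

$$\det(X^TMX)=y^TAy\ge\beta^4\mu\sigma^2/16 .$$

The trace of $X^TMX$ is at most $2\mu$, so its least eigenvalue is at least $\beta^4\sigma^2/32$. Finally, $\|S-X^TMX\|\le2\delta\le\beta^4\sigma^2/128$. The least eigenvalue of $S$ is therefore at least $\beta^4\sigma^2/64$. ∎

## References

[1] S. Aaronson and A. Arkhipov, *Theory Comput.* **9**, 143 (2013).

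[2] E. Knill, R. Laflamme and G. J. Milburn, *Nature* **409**, 46 (2001).

[3] A. Laing and J. L. O'Brien, Super-stable tomography of any linear optical device, arXiv:1208.2868.

[4] I. Dhand, A. Khalid, H. Lu and B. C. Sanders, Accurate and precise characterization of linear optical interferometers, arXiv:1508.00283.

[5] M. Tillmann, C. Schmidt and P. Walther, On unitary reconstruction of linear optical networks, arXiv:1512.04769.

[6] Yu. A. Biriukov et al., Noise-tolerant tomography of multimode linear optical interferometers with single photons, arXiv:2506.20490.

[7] F. Hoch, T. Giordani, N. Spagnolo, A. Crespi, R. Osellame and F. Sciarrino, Characterization of multimode linear optical networks, *Adv. Photon. Nexus* **2**, 016007 (2023).

[8] D. Suess et al., Rapid characterisation of linear-optical networks via PhaseLift, arXiv:2010.00517.

[9] J. Haah, R. Kothari, R. O'Donnell and E. Tang, Query-optimal estimation of unitary channels in diamond distance, *Proc. FOCS* (2023).

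[10] C. K. Hong, Z. Y. Ou and L. Mandel, *Phys. Rev. Lett.* **59**, 2044 (1987).

[11] K. J. Resch, J. S. Lundeen and A. M. Steinberg, Experimental observation of nonclassical effects on single-photon detection rates, arXiv:quant-ph/0006056.

[12] Y.-H. Kim and W. P. Grice, Observation of correlated-photon statistics using a single detector, arXiv:quant-ph/0304067.

[13] R. Sinkhorn, *Ann. Math. Statist.* **35**, 876 (1964).

[14] I. Csiszár, *Ann. Probab.* **3**, 146 (1975).

[15] O. Guédon and R. Vershynin, Community detection in sparse networks via Grothendieck's inequality, *Probab. Theory Relat. Fields* **165**, 1025 (2016).

[16] N. Alon and A. Naor, Approximating the cut-norm via Grothendieck's inequality, *SIAM J. Comput.* **35**, 787 (2006).

[17] E. S. Meckes and M. W. Meckes, Spectral measures of powers of random matrices, *Electron. Commun. Probab.* **18**, no. 78 (2013).

[18] H. Imai and A. Fujiwara, Geometry of optimal estimation scheme for SU(D) channels, *J. Phys. A* **40**, 4391 (2007).

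[19] R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cramér–Rao bound, *Bernoulli* **1**, 59 (1995).
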